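\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{{\sf k}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\title{Complete intersection Jordan types in height three are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jordan types of linear forms on graded Artinian complete intersections of height two obey a simple numerical rule. We show that in height three the same question is as hard as solving arbitrary polynomial equations. To each affine scheme of finite type over $\mathbb Z$ we attach a partition that is a complete intersection Jordan type over an infinite field $\kk$ exactly when the scheme has a $\kk$-point. The same holds for height three Gorenstein algebras of a given Hilbert function. It follows that the possible Jordan types depend on the characteristic even when it is far larger than the length of the algebra, and that the loci of given Jordan type can be disconnected and non-normal. It also follows that a realizability conjecture of Abdallah, Altafi, Iarrobino and Yam\'eogo fails over every infinite field.
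\end{abstract}

\tableofcontents

\section{Introduction.}

Let $A$ be a standard graded Artinian algebra over an infinite field $\kk$. A linear form $\ell\in A_1$ acts nilpotently on $A$, and the sizes of its Jordan blocks form a partition $P_{\ell,A}$ of $\dim_\kk A$, its \emph{Jordan type}. A finer invariant is the \emph{Jordan degree type}, or equivalently the \emph{rank matrix}, which lists the ranks of all the maps $\ell^{v-u}:A_u\to A_v$. These invariants refine the weak and strong Lefschetz properties; see the survey \cite{AIM}.

\begin{definition}
A partition is a \emph{complete intersection Jordan type} (CIJT) \emph{over $\kk$} if it equals $P_{\ell,A}$ for some linear form $\ell$ on some standard graded Artinian complete intersection $\kk$-algebra $A$, of any height.
\end{definition}

N.~Altafi, A.~Iarrobino and L.~Khatami \cite{AIK} settled the case of height two, in characteristic zero or larger than the socle degree. For generator degrees $(a,b)$, a partition whose diagonal lengths give the correct Hilbert function occurs exactly when it has $a$ or $b$ parts. The complete intersections on which a fixed $\ell$ has that Jordan type form an open subset of an affine space.

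There were good reasons to expect an answer in height three, even for Gorenstein algebras. These have a structure theorem \cite{BE}, their Hilbert functions are known \cite{St}, and those with a given Hilbert function form an irreducible family \cite{Di}. N.~Altafi \cite{Al} found numerical conditions that every rank matrix satisfies, and classified the rank matrices with $\ell^3=0$. N.~Abdallah, N.~Altafi, A.~Iarrobino and J.~Yam\'eogo \cite{AAIY} classified them for the Hilbert functions $(1,3,s^k,3,1)$ with $s\le5$, and observed that their lists do not depend on the characteristic. They conjectured that in height three every matrix satisfying the numerical conditions occurs \cite[\S1]{AAIY}.

We show that in height three the problem is instead universal. Let $R=\kk[x,y,z]$, and let $T(m,d)$ be the Hilbert function of a complete intersection quotient of $R$ with generator degrees $(m,d,d)$.

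\begin{thm}\label{thm1}
Let $\mathcal M$ be a simple matroid of rank three. One can compute in polynomial time primes $m<d$, polynomially bounded in the number of elements of $\mathcal M$, and a partition $P$ of $md^2$, such that the following are equivalent for every infinite field $\kk$.
\begin{enumerate}[i.]
\item $\mathcal M$ is representable over $\kk$.
\item $P$ is a CIJT over $\kk$.
\item $P$ is the Jordan type of a linear form on a graded Gorenstein quotient of $R$ with Hilbert function $T(m,d)$.
\end{enumerate}
Every complete intersection as in {\rm(ii)} has height three and generator degrees $(m,d,d)$.
\end{thm}

For such a partition, and $\kk$ algebraically closed, let $CI_P$ be the reduced variety of complete intersection quotients $A$ of $R$ with $P_{z,A}=P$. Combining the construction with Mn\"ev's universality theorem, in the manner of \cite{Va}, gives the next result.

\begin{thm}\label{thm2}
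For every affine scheme $\mathcal X$ of finite type over $\mathbb Z$ there is a partition $P$ as in Theorem \ref{thm1} with the following properties.
\begin{enumerate}[A.]
\item $P$ is a CIJT over an infinite field $\kk$ if and only if $\mathcal X(\kk)\ne\emptyset$.
\item For $\kk$ algebraically closed there is a morphism $CI_P\to(\mathcal X_\kk)_{\rm red}$ that has a section on a Zariski neighborhood of each point of the target.
\end{enumerate}
\end{thm}

So $CI_P$ can have arbitrarily many connected components, and it can have components that are not unirational. It can be non-normal, since a retract of a normal variety is normal.

\begin{thm}\label{thm3}
\begin{enumerate}[A.]
\item For each prime $p$ there is a partition, of size bounded by a fixed polynomial in $\log p$, that is a CIJT exactly over the infinite fields of characteristic $p$.
\item For every infinite field $\kk$ there is a matrix that is the rank matrix of a linear form on a height three complete intersection over another infinite field, but of no linear form on a graded Artinian Gorenstein $\kk$-algebra. Hence the conjecture of \cite{AAIY} fails over $\kk$, and adding necessary conditions valid over all infinite fields cannot repair it.
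\item Recognizing the Ferrers diagrams of CIJT partitions over $\mathbb R$ is hard for the existential theory of the reals, and so is NP-hard. Over $\mathbb Q$ it is decidable if and only if Hilbert's tenth problem over $\mathbb Q$ is decidable.
\end{enumerate}
\end{thm}

The recent preprint \cite{OAI} gives a negative solution of Hilbert's tenth problem over $\mathbb Q$. Granting it, no algorithm recognizes the CIJT partitions over $\mathbb Q$. Our proofs do not use that preprint.

\begin{example}
The Fano matroid gives a partition that is a CIJT only in characteristic two. The scheme $\operatorname{Spec}\mathbb Z[t]/(t^2+1)$ gives one that is a CIJT over $\mathbb C$ but not over $\mathbb R$.
\end{example}

Rank two bundles on $\PP^2$ were applied to Lefschetz problems in \cite{HMNW}, and their restrictions to conics in \cite{Ma}. We work on the plane curve defined by the generator of least degree, with a chain of elementary modifications along the line $\ell=0$. The model is the classical relation between ranks of Hankel matrices and continued fractions, together with J.-P.~Serre's description of rank two bundles by trees \cite[Chapter II]{Se}. The main difficulty is that the partition alone has to force the geometry, on a curve that may be reducible or non-reduced.

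\vskip0.2cm\noindent
{\bf Outline of results.} In Section \ref{sec2} we express Jordan type through the splitting types of a chain of bundles (Proposition \ref{chainprop}). In Section \ref{sec3} we attach a partition to any ``schedule'' of splitting types of line bundles. A curve carrying such line bundles yields a complete intersection with that Jordan type (Proposition \ref{exist}), and the Jordan type in turn produces line bundles (Proposition \ref{converse}). In Section \ref{sec4} we write down a schedule that forces the curve to be a union of lines and hyperbolas, and prescribes which lines pass through which centers (Proposition \ref{rigid}). Section \ref{sec5} proves the three theorems.

\section{Jordan type and vector bundles on a plane curve.}\label{sec2}

\subsection{Splitting types.}

A \emph{curve} will mean a scheme $C=V(f)\subset\PP^2$, where $f\in R_m$ is monic in $y$. Any form not divisible by $z$ can be made monic in $y$ by scaling and a linear change of $x,y$. The projection $\pi:C\to\PP^1=\operatorname{Proj}\kk[x,z]$ is finite and flat of degree $m$.

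Let $H=H_C$ be the divisor $z=0$ on $C$, and let $\Lambda$ be the semilocal ring of $C$ along $H$. In $\Lambda$ we write $z$ for $z/x$. We identify an ideal of $\Lambda$ containing a power of $z$ with the ideal sheaf it defines, and we write $zF$ for the subsheaf $F(-H)$ of $F$. Lengths are dimensions over $\kk$.

The \emph{type} $\tau(V)$ of a bundle $V=\bigoplus\OO(e_i)$ on $\PP^1$ is the multiset of \emph{entries} $e_i$. To \emph{lower} an entry is to subtract one from it. For a subsheaf $F$ of a vector bundle on $C$ we put $\tau(F)=\tau(\pi_*F)$. For instance $\tau(\OO_C)=\{0,-1,\ldots,1-m\}$. With $m$ fixed, define the degree, the \emph{energy} and the dual of a multiset $\tau$ by
\[
\deg\tau=\sum_{e\in\tau}\Big(e+\frac{m-1}2\Big),\quad
q(\tau)=\sum_{e\in\tau}\Big(e+\frac{m-1}2\Big)^2,\quad
\tau^*=\{1-m-e\mid e\in\tau\},
\]
and write $q(F)=q(\tau(F))$. If $\tau$ has $m$ entries then
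\begin{equation}\label{qeq}
\deg\tau^*=-\deg\tau,\quad q(\tau^*)=q(\tau),\quad q(\tau-a)=q(\tau)-2a\deg\tau+ma^2.
\end{equation}
A line bundle $M$ on $C$ has degree $\chi(M)-\chi(\OO_C)=\deg\tau(M)$. Serre duality, with $\omega_C=\OO_C(m-3)$, gives $\tau(M^{-1})=\tau(M)^*$.

\begin{lemma}\label{P1lem}
A. Let $0\to V'\to V\to V''\to0$ be an exact sequence of bundles on $\PP^1$. The ranks of the connecting maps $H^0(V''(a))\to H^1(V'(a))$, $a\in\mathbb Z$, add up to $\frac12(q(V')+q(V'')-q(V))$. This number is zero exactly when the sequence splits. The sequence splits if $e'\ge e''-1$ for all entries $e'$ of $V'$ and $e''$ of $V''$.

B. If $zV\subset V'\subset V$ and $V/V'$ has length $w$, then $\tau(V')$ arises from $\tau(V)$ by lowering $w$ of its entries. Their sum is determined by $w$ and $q(V)-q(V')$.
\end{lemma}

\begin{proof}
A. For large $n$ we have $\sum_{a\le n}h^0(\OO(e+a))=\binom{e+n+2}2$. This is quadratic in $e$ with leading coefficient $\frac12$, and rank and degree are additive, which gives the formula. If all connecting maps vanish then the generators of $V''$ lift to $V$. The last assertion holds because $H^1(\OO(e'-e''))=0$.

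B. Order a homogeneous basis of $V$ by decreasing entry. We may add to each basis vector multiples of earlier ones by powers of $x$. By row reduction we can therefore assume that $V'/zV$ is spanned by basis vectors. Multiplying the other $w$ vectors by $z$ gives a basis of $V'$. Lowering an entry $e$ decreases the energy by $2e+m-2$.
\end{proof}

Part C of the next lemma is a version for line bundles of E.~Davis's theorem on Hilbert functions of points in the plane \cite{Da}.

\begin{lemma}[Blocks]\label{blocklem}
Let $M$ be a line bundle on $C$.

A. Let $f=f_1\cdots f_\nu$, $C_l=V(f_l)$ and $m_l=\deg(f_1\cdots f_l)$. Then $M$ has a decreasing filtration with successive quotients $M|_{C_l}(-m_{l-1})$, and $\deg M=\sum\deg M|_{C_l}$. Call $\tau(M|_{C_l})-m_{l-1}$ the \emph{$l$-th block}. If $e'\ge e-1$ whenever $e'$ lies in a later block than $e$, then $\tau(M)$ is the union of the blocks.

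B. Let $F$ be a vector bundle on $C$ with $\pi_*F=V_1\oplus V_2$. If each entry of $V_1$ exceeds each entry of $V_2$ by at least two, then $V_1$ is an $\OO_C$-submodule of $F$.

C. Suppose that $\tau(M)$, listed increasingly, is cut into groups separated by gaps of at least two. Then these groups are the blocks of a factorization of $f$.
\end{lemma}

\begin{proof}
For A, filter $M$ by the images of multiplication by $f_1\cdots f_{l-1}$ and use Lemma \ref{P1lem}A. For B, note that $y$ acts by a map $\pi_*F\to\pi_*F(1)$, and that $\operatorname{Hom}(V_1,V_2(1))=0$.

For C, part B gives nested submodules of $M$, one for each gap. Over the generic point of $\PP^1$ the module $M$ is isomorphic to $\kk(x)[y]/(f(x,y,1))$. Its submodules are generated by the monic divisors of $f$, with inclusion corresponding to divisibility. So our submodules agree generically with those of a filtration as in A. Both are subbundles of $\pi_*M$, hence they agree everywhere.
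\end{proof}

\subsection{The chain of a Gorenstein algebra.}

\begin{definition}
A \emph{chain} on $C$ is a sequence of subsheaves
\[
\OO_C\oplus\OO_C=E_0\supset E_1\supset\cdots\supset E_{2d}
\]
such that, for each $i$, the second summand of $E_0$ induces an isomorphism $\OO_C/z^i\OO_C\to E_0/E_i$.
\end{definition}

Projection to the first summand gives exact sequences
\begin{equation}\label{exteq}
0\to\OO_C(-i)\to E_i\to\OO_C\to0 ,
\end{equation}
so each $E_i$ is a bundle of rank two. Put $j=2d+m-3$. The last sequence has a class $\varphi\in H^1(\OO_C(-2d))=(R/f)_j^*$, and the $i$-th has class $z^{2d-i}\varphi$. The \emph{algebra of the chain} is $R/I$, where $I_a=\{g\in R_a\mid\varphi(gR_{j-a})=0\}$.

\begin{proposition}\label{chainprop}
Every graded Artinian Gorenstein quotient $A$ of $R/(f)$ with socle degree $j$ and $z^{2d}A=0$ is the algebra of a chain. The algebra $A$ of any chain satisfies
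\begin{equation}\label{rankeq}
\dim_\kk z^{2d-i}A=\tfrac12\big(q(\OO_C)+q(\OO_C(-i))-q(E_i)\big),\qquad 0\le i\le 2d.
\end{equation}
If $E_{2d}\cong\OO_C(-d)^{\oplus2}$, then $A$ is a complete intersection with degrees $(m,d,d)$.
\end{proposition}

\begin{proof}
Given $A$, let $\varphi$ be its socle functional and $E_{2d}$ the corresponding extension. Let $E_i$ be the push-out along $z^{2d-i}$. Since $z^{2d}\varphi=0$, the extension $E_0$ splits, and the $E_i$ form a chain.

The connecting map of \eqref{exteq} in degree $a$ sends $g\in(R/f)_a$ to the functional $g'\mapsto\varphi(z^{2d-i}gg')$. Its rank is $\dim_\kk z^{2d-i}A_a$, so Lemma \ref{P1lem}A gives \eqref{rankeq}. For $i=2d$ we see that $I/(f)$ is the image of $\bigoplus_aH^0(E_{2d}(a))$. Under the last hypothesis this image is generated by two forms of degree $d$.
\end{proof}

We say that a line subbundle $L\subset E_i$ \emph{falls} if it maps onto $E_i/E_{i+1}$. In that case Nakayama's lemma and a count of lengths give $L/z^cL\cong E_i/E_{i+c}$ for $c\le 2d-i$. Hence there is an exact sequence
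\begin{equation}\label{falleq}
0\to z^cL\to E_{i+c}\to E_i/L\to0,
\end{equation}
and $z^cL$ falls in $E_{i+c}$ if $i+c<2d$.

\section{Schedules and their partitions.}\label{sec3}

\subsection{The partition of a schedule.}

\begin{definition}[Schedule]\label{scheddef}
A \emph{schedule} $\mathcal S$ of degree $m\ge2$ is a sequence of multisets $\tau_0=\{0,-1,\ldots,1-m\},\tau_1,\ldots,\tau_U$, whose $U$ steps are divided into $n\ge1$ consecutive groups called \emph{moves}. The $t$-th move has $c_t\ge1$ steps and a \emph{weight} $w_t\in[1,m-1]$, and each of its steps lowers $w_t$ entries. When the two steps adjacent to $\tau_u$ both belong to move $t$, we require
\begin{equation}\label{mueq}
\mu_u:=2w_t-q(\tau_{u+1})+2q(\tau_u)-q(\tau_{u-1})\ge0 .
\end{equation}

Let $C$ be a curve of degree $m$. Let $W_1,\ldots,W_n$ be effective Cartier divisors on $C$ with $\deg W_t=w_t$ and $H-W_t$ effective. Put $M_0=\OO_C$, and put $M_u=M_{u-1}(-W_t)$ when the $u$-th step belongs to move $t$. Then $\deg M_u=\deg\tau_u$. The divisors form a \emph{solution} of $\mathcal S$ if $\tau(M_u)=\tau_u$ for all $u$, and a \emph{weak solution} if $q(M_u)=q(\tau_u)$ for all $u$.
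\end{definition}

We first \emph{double} the schedule. For $1\le t\le n$ let move $n+t$ have $c_{n+1-t}$ steps and weight $m-w_{n+1-t}$, and put $\tau_{U+v}=\tau_{U-v}-v$. By \eqref{qeq} we have $\mu_{U+v}=\mu_{U-v}$, so this is again a schedule. A solution extends to it by $W_{n+t}=H-W_{n+1-t}$, since then $M_{U+v}\cong M_{U-v}(-v)$. In particular $M_{2U}\cong\OO_C(-U)$.

Put $\Delta=2U+m$ and $N=2m\Delta+1$. Let $N_t=N$ for $t<2n$, and let $N_{2n}\ge N$ be least such that
\[
d=2U+N_1+\cdots+N_{2n}
\]
is prime. We define triples $(a,b,u)$, one for each \emph{time} $i=a+b$, starting from $(0,0,0)$. For $t=1,\ldots,2n$ do the following.
\begin{itemize}
\item \emph{Drift.} If $t$ is odd, increase $b$ in unit steps until $b-a=N_t$. If $t$ is even, increase $a$ in unit steps until $a-b=N_t$.
\item \emph{Turn $t$.} Take $c_t$ steps, each of which increases both $b$ and $u$ by one.
\end{itemize}
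In a last drift, increase $b$ until $b-a=2U$. Since $\sum_{t\text{ odd}}c_t=U$, the final triple is $(d-U,d+U,2U)$, at time $2d$. For the triple at time $i$ put
\begin{align}
\theta_i&=(\tau_u-a)\cup(\tau_u^*-b),\notag\\
\rho(i)&=\tfrac12\big(q(\tau_0)+q(\tau_0-i)-q(\theta_i)\big)\label{rhoeq}\\
&=mab+(a-b)\deg\tau_u+q(\tau_0)-q(\tau_u).\notag
\end{align}
For a solution, $\theta_i$ is the type of $M_u(-a)\oplus M_u^{-1}(-b)$.

\begin{definition}
The partition $P(\mathcal S)$ has the part $2d-i$ with multiplicity $\rho(i+1)-2\rho(i)+\rho(i-1)$, for $0<i<2d$.
\end{definition}

We need an estimate. Each $\theta_{i+1}$ arises from $\theta_i$ by lowering $m$ entries, and by \eqref{rhoeq} the difference $\rho(i+1)-\rho(i)$ is $mi+\binom m2$ plus the sum of those entries. Let turn $t$ begin at time $i_0$, and let $a_0$ be the value of $\min(a,b)$ at that time. For $i_0-1\le i\le i_0+c_t$, the multiset $\theta_i$ consists of $m$ \emph{upper} entries within $\Delta$ of $-a_0$ and $m$ further entries within $\Delta$ of $-a_0-N_t$. So if the step from $i$ to $i+1$ lowers exactly $\kappa$ upper entries, then
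\begin{equation}\label{esteq}
\Big|\rho(i+1)-\rho(i)-m(i-a_0-N_t)-\tbinom m2-\kappa N_t\Big|\le m\Delta<N_t/2 .
\end{equation}
Here $\kappa=0$ in the step before the turn and $\kappa=m$ in the step after it. During the turn, $\kappa=w_t$ if $t$ is odd and $\kappa=m-w_t$ if $t$ is even.

\begin{lemma}\label{partlem}
$P(\mathcal S)$ is a partition of $md^2$ with $md$ parts, and its largest part lies strictly between $d$ and $2d$. An operator $z$ has Jordan type $P(\mathcal S)$ if and only if $z^{2d-i}$ has rank $\rho(i)$ for $0\le i\le2d$.
\end{lemma}

\begin{proof}
The second difference of $\rho$ is zero inside a drift and equals $\mu_u\ge0$ inside a turn. At either end of a turn $\kappa$ increases, so the second difference is positive by \eqref{esteq}. Thus the multiplicities are non-negative, and the largest part is $2d-N$, where $0<N<d$. The remaining assertions follow from $\rho(0)=\rho(1)=0$, $\rho(2d)=md^2$ and $\rho(2d)-\rho(2d-1)=md$.
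\end{proof}

\begin{example}
Let $m=2$, with the single step $\{0,-1\}\to\{-1,-1\}$. Then $N_1=17$, $N_2=18$ and $d=37$, and $P(\mathcal S)=(57^{18},56^{17},20^{19},19^{20})$.
\end{example}

\subsection{From divisors to a complete intersection.}

The following local computation describes a turn.

\begin{lemma}\label{turnlem}
Let $L,L'$ be line bundles on $C$, trivialized over $\Lambda$, and let $\omega\in\Lambda$. Let $E^i\subset L\oplus L'$ be the subsheaf of pairs $(g,g')$ with $g'\equiv\omega g \bmod z^i$ along $H$. There are exact sequences
\begin{equation}\label{turneq}
0\to(z^i:\omega)L\to E^i\to(\omega,z^i)L'\to0 .
\end{equation}
Suppose that $H=V+V'$ with $V,V'$ effective Cartier divisors, that $\omega$ is an equation of $cV'$, and that either $c=1$ or $V\cap V'=\emptyset$. Then for $0\le i\le c$ the outer terms are $L(-iV)$ and $L'(-iV')$.
\end{lemma}

\begin{proof}
The sequence comes from the projection to $L'$. If $c=1$ then $(z:\omega)=(z/\omega)$ and $(\omega,z)=(\omega)$. If $V\cap V'=\emptyset$, then $\omega$ is a unit along $V$ and a unit multiple of $z^c$ along $V'$.
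\end{proof}

If turn $t$ begins at the triple $(a,b,u)$, we shall use the notation
\begin{equation}\label{noteq}
(L,L',V,V')=\begin{cases}
(M_u(-a),\,M_u^{-1}(-b),\,W_t,\,H-W_t)&\text{if $t$ is odd,}\\
(M_u^{-1}(-b),\,M_u(-a),\,H-W_t,\,W_t)&\text{if $t$ is even.}
\end{cases}
\end{equation}
Thus $L$ carries the upper entries. In both cases $L(-iV)$ and $L'(-iV')$ are, in some order, $M_{u+i}(-a)$ and $M_{u+i}^{-1}(-b-i)$.

\begin{proposition}\label{exist}
Suppose that $\mathcal S$ has a solution on a curve $C=V(f)$ with $H$ reduced. Then there is a complete intersection $A=R/(f,g,h)$ with degrees $(m,d,d)$ and $P_{z,A}=P(\mathcal S)$.
\end{proposition}

\begin{proof}
We construct a chain with $\tau(E_i)=\theta_i$. During each drift $E_i$ will be a direct sum $M_u(-a)\oplus M_u^{-1}(-b)$, and each step of the drift will multiply one summand by $z$. Begin with $E_i=\OO_C\oplus z^i\OO_C$ for $i\le N_1$.

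Suppose that we have reached the beginning $i_0$ of turn $t$, and write $c=c_t$. Then $E_{i_0}=L\oplus L'$ and $L'\subset zE_{i_0-1}$. The line bundle $\mathcal Hom(L'(-cV'),L)(-H)$ contains $\OO_C(N_t-1-4U)$ with a quotient of finite length. Since $N_t-1-4U\ge m-2$, its first cohomology vanishes. So there is a map $\psi:L'(-cV')\to L$ that is an isomorphism along $H$. Let $L''\subset L\oplus L'$ be its graph, and put
\[
E_{i_0+i}=L''+z^iE_{i_0}
\]
up to the beginning of the next turn, or up to time $2d$ if $t=2n$.

Over $\Lambda$ the graph is spanned by $(1,\omega)$, where $\omega$ is an equation of $cV'$. Hence $E_{i_0+i}$ is the sheaf $E^i$ of Lemma \ref{turnlem}. For $i\le c$ it is an extension of $L'(-iV')$ by $L(-iV)$. This extension splits over $\PP^1$ by Lemma \ref{P1lem}A, so its type is $\theta_{i_0+i}$. For $i\ge c$ the graph splits \eqref{turneq}, and
\[
E_{i_0+i}=z^{i-c}L(-cV)\oplus L'',\qquad L''\cong L'(-cV').
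\]
This is what the next drift requires.

We check that the $E_i$ form a chain. Each $E_i/E_{i+1}$ has length $m$ and is killed by $z$. Also $E_i=E_{i+1}+zE_{i-1}$ for $0<i<2d$. This is clear from the definition unless $i$ is the beginning of a turn, where it holds because $L''$ and $L'$ span $E_i$ along $H$. By induction $E_i=E_{i+1}+(0\oplus z^i\OO_C)$. So $\OO_C/z^i\OO_C\to E_0/E_i$ is onto, and it is an isomorphism by length.

Finally $E_{2d}\cong M_{2U}(U-d)\oplus M_{2U}^{-1}(-d-U)\cong\OO_C(-d)^{\oplus2}$. Proposition \ref{chainprop} and Lemma \ref{partlem} complete the proof.
\end{proof}

\subsection{From the partition to divisors.}

\begin{proposition}\label{converse}
Let $C=V(f)$ have degree $m$. Let $A$ be a graded Artinian Gorenstein quotient of $R/(f)$ of socle degree $2d+m-3$, with $P_{z,A}=P(\mathcal S)$. Let $n'\le n$, and assume either that $c_t=1$ for all $t\le n'$ or that $C$ is regular along $H$. Then the first $n'$ moves of $\mathcal S$ have a weak solution on $C$. Moreover, at the beginning $i_0$ of each turn $t\le n'$, the chain of $A$ satisfies $E_{i_0}\cong M_u(-a)\oplus M_u^{-1}(-b)$.
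\end{proposition}

\begin{proof}
By Proposition \ref{chainprop} and Lemma \ref{partlem}, $A$ is the algebra of a chain with $q(E_i)=q(\theta_i)$ for all $i$. We argue by induction on $t$. Assume that $W_1,\ldots,W_{t-1}$ have been found. Assume also that at the start of the drift before turn $t$, the bundle $E_i$ has a falling line subbundle, and that this subbundle and its quotient are $M_u^{-1}(-b)$ and $M_u(-a)$ if $t$ is odd, and the other way round if $t$ is even. For $t=1$ we take the second summand of $E_0$. Write $c=c_t$.

\emph{Step 1. The bundle $E_{i_0}$ splits.} By \eqref{falleq} there is an exact sequence $0\to L'\to E_{i_0}\to L\to0$ in which $L'$ falls. Here $L,L'$ are as in \eqref{noteq}. Since $M_u$ has the degree and energy of $\tau_u$, we have
\[
q(L)+q(L')=q(\theta_{i_0})=q(E_{i_0}).
\]
So the sequence splits over $\PP^1$. By Lemma \ref{P1lem}B the entries of $M_u$ lie in $[1-m-u,0]$. Hence those of $L$ exceed those of $L'$ by at least $N_t-2\Delta\ge2$. By Lemma \ref{blocklem}B the complement of $L'$ is an $\OO_C$-submodule, so $E_{i_0}=L\oplus L'$.

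\emph{Step 2. The colengths during the turn.} As $L'$ falls, $E_{i_0}/E_{i_0+c+1}\cong L'/z^{c+1}L'$. The map from $L$ to this quotient is multiplication by $-\omega$ for some $\omega\in\Lambda$. Thus $E_{i_0+i}=E^i$ for $0\le i\le c+1$, in the notation of Lemma \ref{turnlem}.

For $0\le i\le c$ let $\kappa_i$ be the length of $(z^i:\omega)/(z^{i+1}:\omega)$. By Lemma \ref{P1lem}B, passing from $i$ to $i+1$ lowers $\kappa_i$ entries of the left term of \eqref{turneq}, and $m-\kappa_i$ entries of the right term. The entries of these two terms stay within $\Delta$ of $-a_0$ and of $-a_0-N_t$, respectively. In particular \eqref{turneq} splits over $\PP^1$. By \eqref{rankeq}, the estimate \eqref{esteq} at time $i_0+i$ therefore holds with $\kappa=\kappa_i$. At most one integer $\kappa$ satisfies that estimate. Hence
\[
\kappa_0=\cdots=\kappa_{c-1}=\begin{cases}w_t&\text{if $t$ is odd,}\\ m-w_t&\text{if $t$ is even,}\end{cases}
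\qquad\text{and}\qquad\kappa_c=m.
\]

\emph{Step 3. The divisor $W_t$.} Since $\kappa_c=m$, the sheaf $(z^c:\omega)L$ maps onto $E^c/E^{c+1}=z^c\Lambda/z^{c+1}\Lambda$. So $z^c\in(\omega,z^{c+1})$, and therefore $z^c\in(\omega)$. If $c=1$, let $V'$ and $V$ be the divisors of $\omega$ and $z/\omega$.

If $c\ge2$ then $C$ is regular along $H$. At a point of $H$ let $e$ and $o$ be the orders of $z$ and $\omega$, so that $o\le ce$. The contribution of this point to $\kappa_i$ is its degree times
\[
\max(0,(i+1)e-o)-\max(0,ie-o),
\]
which is non-decreasing in $i$. The total is constant for $0\le i<c$, so each contribution is constant there. This forces $o=0$ or $o=ce$. Thus $\omega$ is an equation of $cV'$, where $H=V+V'$ and $V\cap V'=\emptyset$.

In both cases the second part of Lemma \ref{turnlem} applies, and $\deg V=\kappa_0$. Define $W_t$ by \eqref{noteq}; it has degree $w_t$. For $0\le i\le c$ the splitting of \eqref{turneq} over $\PP^1$ gives
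\[
q(M_{u+i}(-a))+q(M_{u+i}^{-1}(-b-i))=q(\theta_{i_0+i}),
\]
and by \eqref{qeq} this says $q(M_{u+i})=q(\tau_{u+i})$. Finally $L(-cV)$ is a line subbundle of $E_{i_0+c}$ with quotient $L'(-cV')$, and it falls because $\kappa_c=m$. This completes the induction.
\end{proof}

\section{Lines and hyperbolas.}\label{sec4}

\subsection{A test for incidence.}

Let $Y$ be a conic that is regular along $H_Y$. Let $D$ be an effective divisor of degree four on $Y$, supported at $\kk$-rational points of $H_Y$. We say that a line $X$ disjoint from $H_Y$ \emph{passes the test} $(Y,D)$ if the line bundle $\OO(2H_Y-D)$ on the cubic $X\cup Y$ has a non-zero section. Equivalently, some non-zero quadratic form vanishes on $D\subset Y$ and on $2H_X\subset X$.

We call $(Y,D)$ a \emph{marked hyperbola} if there is a basis $\xi,\eta,z$ of $R_1$ with $Y=V(\xi\eta-z^2)$ and $D=4Q$, where $Q=V(\xi,z)$. Its \emph{center} is the point $V(\xi,\eta)$.

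\begin{lemma}\label{testlem}
A line passes the test of a marked hyperbola if and only if it contains the center. For any other pair $(Y,D)$, the outcome of the test is the same for all lines disjoint from $H_Y$.
\end{lemma}

\begin{proof}
If $D=2H_Y$ then every line passes. Otherwise $H_Y=Q+Q'$ for two distinct rational points, and we may assume that $D=3Q+Q'$ or $D=4Q$.

Let $D=3Q+Q'$. A quadratic form as in the test vanishes at three points of the line $z=0$, so it is $z$ times a linear form. That linear form vanishes at $Q$ and $H_X$, so it is a multiple of $z$. But $z^2$ does not vanish on $3Q$. So no line passes.

Let $D=4Q$, and let $\xi,\eta$ define the tangent lines to $Y$ at $Q,Q'$. Then $Y=V(\xi\eta-\gamma z^2)$ for some $\gamma\in\kk$. If $\gamma=0$, the product of $\xi$ with an equation of $X$ shows that every line $X$ passes. If $\gamma\neq0$ we may scale it to $1$, and we have a marked hyperbola. The quadratic forms vanishing on $4Q$ are then
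\[
\lambda(\xi\eta-z^2)+\lambda'\xi^2\equiv\xi\,(\lambda\eta+\lambda'\xi)\bmod z^2 .
\]
Since $\xi$ is non-zero at $H_X$, such a form vanishes on $2H_X$ exactly when $\lambda\eta+\lambda'\xi$ vanishes on $X$.
\end{proof}

\subsection{The schedule of an incidence structure.}

An \emph{incidence structure} is a set $\Gamma\subset[1,r]\times[1,s]$, with $s\ge1$, such that each $\beta\in[1,s]$ satisfies $(\alpha,\beta)\in\Gamma$ for some but not all $\alpha$. A \emph{realization} over $\kk$ consists of distinct lines $X_1,\ldots,X_r$ and points $p_1,\ldots,p_s$ of $\PP^2(\kk)$ such that $p_\beta\in X_\alpha$ exactly when $(\alpha,\beta)\in\Gamma$.

Put $m=r+2s$, $\nu=r+s$ and $K=4m$. We introduce the symbols
\[
(C_1,\ldots,C_\nu)=(Y_s,\ldots,Y_1,X_r,\ldots,X_1),
\]
which will later name curves. Let $\delta_l=2$ and $k_l=\beta rK$ if $C_l=Y_\beta$. Let $\delta_l=1$ and $k_l=(\alpha-1)K$ if $C_l=X_\alpha$. Then $k_l-k_{l+1}\ge K$ and $k_\nu=0$. Put $m_l=\delta_1+\cdots+\delta_l$, and let $\epsilon_l$ be $\{0\}$ or $\{0,-1\}$ according as $\delta_l$ is $1$ or $2$. The schedule $\mathcal S_\Gamma$ has three stages.

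\vskip0.2cm\noindent
{\bf I. Spreading.} There are $k_1$ moves of one step each. For $0\le u\le k_1$, the multiset $\tau_u$ is the union of the blocks
\[
\epsilon_l-m_{l-1}-k_l(u),\qquad\text{where }k_l(u)=\max(0,k_l-k_1+u).
\]
Each step lowers the first $l$ blocks for some $l<\nu$, and so has weight $m_l$.

\vskip0.2cm\noindent
{\bf II. Marking.} For each $\beta$ in turn there are four moves of one step and weight one. Each lowers a largest entry of the block of $Y_\beta$. Together they subtract two from both entries of that block.

\vskip0.2cm\noindent
{\bf III. Sweeping.} There is a single move of weight $r$, with $(rs+1)K$ steps. After $v$ of these steps, give $X_\alpha$ the \emph{slope} $-(\alpha-1)K-v$ and give $Y_\beta$ the slope $-\beta rK-2$. These two slopes agree when $v$ equals
\[
v_{\alpha\beta}=(\beta r-\alpha+1)K+2,
\]
and the numbers $v_{\alpha\beta}$ are distinct. Order the symbols by increasing slope, counting a pair of equal slope as one item of degree three. An item of slope $\sigma$, preceded by items of total degree $m'$, contributes the block $\sigma-m'+\epsilon$, where
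\[
\epsilon=\begin{cases}
\{0\}&\text{for }X_\alpha,\\
\{0,-1\}&\text{for }Y_\beta,\\
\{0,-1,-2\}&\text{for a pair with }(\alpha,\beta)\in\Gamma,\\
\{-1,-1,-1\}&\text{for a pair with }(\alpha,\beta)\notin\Gamma.
\end{cases}
\]
The multiset after $v$ steps is the union of these blocks.

\vskip0.2cm
We check that Stage III satisfies Definition \ref{scheddef}. Away from the values $v_{\alpha\beta}$, each step lowers the $r$ entries of the lines. Near $v_{\alpha\beta}$ the three entries of the pair are as follows, up to a common shift.
\[
\begin{array}{c|ccccc}
v-v_{\alpha\beta}&-2&-1&0&1&2\\\hline
(\alpha,\beta)\in\Gamma&0,0,-1&0,-1,-1&0,-1,-2&-1,-1,-2&-1,-2,-2\\
(\alpha,\beta)\notin\Gamma&0,0,-1&0,-1,-1&-1,-1,-1&-1,-1,-2&-1,-2,-2
\end{array}
\]
So every step lowers $r$ entries. The numbers \eqref{mueq} at $v_{\alpha\beta}-1$, $v_{\alpha\beta}$, $v_{\alpha\beta}+1$ are $(0,4,0)$ in the first row and $(2,0,2)$ in the second, and they are zero elsewhere.

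\begin{remark}
Thus $\Gamma$ can be read off from $P(\mathcal S_\Gamma)$. In the turn belonging to Stage III, an incident pair contributes four parts $(e,e,e,e)$, and a non-incident pair contributes $(e+1,e+1,e-1,e-1)$, for an integer $e$ depending on the pair.
\end{remark}

\begin{lemma}\label{sweeplem}
Let $C$ be regular along $H$, with factors $C_1,\ldots,C_\nu$ of degrees $\delta_l$ such that the divisors $H_l=H_{C_l}$ are pairwise disjoint. Let
\[
M=\OO_C\Big(-\sum_lk_lH_l-\sum_\beta D_\beta\Big),
\]
where each $(Y_\beta,D_\beta)$ is a test with $\tau(\OO_{Y_\beta}(-D_\beta))=\{-2,-3\}$. Then the type of $M(-v\sum_\alpha H_{X_\alpha})$ is given by the rule of Stage III, with $\Gamma$ replaced by the set of pairs $(\alpha,\beta)$ for which $X_\alpha$ passes the test $(Y_\beta,D_\beta)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{blocklem}A to the factors ordered by slope, with a pair of equal slope counted as one cubic. On a line or conic of slope $\sigma$ the bundle has type $\sigma+\{0\}$ or $\sigma+\{0,-1\}$. On a cubic $X_\alpha\cup Y_\beta$ of slope $\sigma$ it is $G(\sigma)$, where $G=\OO(2H_{Y_\beta}-D_\beta)$. Now $\pi_*G$ is an extension of $\OO\oplus\OO(-1)$ by $\OO(-2)$. Its type is $\{0,-1,-2\}$ if it has a non-zero section, and $\{-1,-1,-1\}$ otherwise. So the blocks are as stated.

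It remains to check the inequality in Lemma \ref{blocklem}A. A block of slope $\sigma$ lies in $[\sigma-m+1,\sigma]$, so the inequality holds for slopes that differ by at least $K$. The slopes of two lines, or of two conics, always differ by that much. Hence two items with closer slopes $\sigma<\sigma'$ are a line and a conic, adjacent in the order. Up to a common shift, the first block has largest entry $\sigma$ and the second has smallest entry $\sigma'-2\ge\sigma-1$.
\end{proof}

\subsection{Solutions and realizations.}

\begin{proposition}\label{realize}
If $\Gamma$ has a realization over $\kk$, then $\mathcal S_\Gamma$ has a solution on a curve with $H$ reduced.
\end{proposition}

\begin{proof}
Choose coordinates so that the line $z=0$ avoids the $p_\beta$ and meets the $X_\alpha$ in $r$ distinct points. Choose $2s$ further distinct rational points $Q_\beta,Q_\beta'$ on it. Let $\xi_\beta,\eta_\beta$ define the lines joining $p_\beta$ to $Q_\beta,Q'_\beta$, and put $Y_\beta=V(\xi_\beta\eta_\beta-z^2)$. Let $C$ be the union of the $X_\alpha$ and the $Y_\beta$, with $x,y$ chosen so that its equation is monic in $y$.

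In Stage I take $W=H_1+\cdots+H_l$ for a move of weight $m_l$. Then $M_u=\OO_C(-\sum k_l(u)H_l)$. The $m$ forms
\[
z^{k_l(u)}y^ef_1\cdots f_{l-1},\qquad 1\le l\le\nu,\quad 0\le e<\delta_l,
\]
lie in this ideal sheaf. They are independent over $\kk[x,z]$, since their degrees in $y$ are $0,\ldots,m-1$. So they span a subsheaf of $\pi_*M_u$ of type $\tau_u$, which is all of $\pi_*M_u$ because $\deg\tau_u=\deg M_u$.

In Stage II take $W=Q_\beta$ four times. Since $Y_\beta\cong\PP^1$, the bundles $\OO_{Y_\beta}(-iQ_\beta)$ for $i=1,\ldots,4$ have types $\{-1,-1\}$, $\{-1,-2\}$, $\{-2,-2\}$, $\{-2,-3\}$, and Lemma \ref{blocklem}A applies.

In Stage III take $W=\sum H_{X_\alpha}$ and apply Lemmas \ref{testlem} and \ref{sweeplem}.
\end{proof}

\begin{proposition}[Rigidity]\label{rigid}
A. Suppose that Stages I and II have a weak solution on a curve $C$. Then it is a solution, and $C$ and the last line bundle $M$ satisfy the hypotheses of Lemma \ref{sweeplem}. In particular $C$ is regular along $H$.

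B. If all of $\mathcal S_\Gamma$ has a weak solution on $C$, then each $(Y_\beta,D_\beta)$ is a marked hyperbola. The lines $X_\alpha$ and the centers of these hyperbolas realize $\Gamma$ over $\kk$.
\end{proposition}

\begin{proof}
By Lemma \ref{P1lem}B, each step of a weak solution lowers the scheduled number of entries, and these entries have the scheduled sum. We call $-e$ the \emph{depth} of an entry $e$.

\emph{Step 1. The types in Stage I.} Suppose that $\tau(M_u)=\tau_u$, and that the next scheduled step lowers the first $l$ blocks. Put $k=k_l(u)$. The entries of the first $l-1$ blocks have depth at least $k+K$, and all other entries have depth less than $k+m$. If $h\ge1$ of the former were not lowered, then $\delta_l+h$ of the latter would be. The total depth of the lowered entries, minus the scheduled total, would then be at most
\[
-h(k+K)+(\delta_l+h)(k+m)-\delta_lk=(\delta_l+h)m-hK<0 .
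\]
So the first $l-1$ blocks are lowered, along with $\delta_l$ other entries that have the scheduled sum. If $\delta_l=1$ this gives $\tau(M_{u+1})=\tau_{u+1}$.

Let $\delta_l=2$. Apply Lemma \ref{blocklem}C to $M_{u+1}$ to split off the first $l-1$ blocks, and let $C'$ be the remaining factor, of degree $m'=m-m_{l-1}$. Then $M_{u+1}|_{C'}$ is the ideal sheaf of a finite scheme $Z\subset C'$. Its depths arise from
\[
\{k,k+1\}\cup\{2,\ldots,m'-1\}
\]
by adding one to two members $e\le e'$ with $e+e'=2k+1$. Let $h_Z$ be the first difference of the Hilbert function of $Z$. Then $h_Z(v)$ is the number of depths of $\OO_{C'}$ that are at most $v$, minus the same number for $\OO_{C'}(-Z)$. If $e'\ge k+2$, this gives $h_Z(k+1)=0$ and $h_Z(e')=1$. That is impossible, since $h_Z$ is the Hilbert function of a standard graded algebra. So $(e,e')=(k,k+1)$, and again $\tau(M_{u+1})=\tau_{u+1}$.

\emph{Step 2. The divisors in Stage I.} At the end of Stage I, Lemma \ref{blocklem}C gives factors $C_1,\ldots,C_\nu$ of degrees $\delta_l$, defined over $\kk$, with $\deg M_{k_1}|_{C_l}=-\delta_lk_l$. Each $W_t$ restricts on $C_l$ to a subdivisor of $H_l$, and the degrees of these restrictions add up to $w_t$.

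We claim that $W_t|_{C_l}=H_l$ if $w_t\ge m_l$, and $W_t|_{C_l}=0$ otherwise. Assume this for all smaller $l$. A move of weight less than $m_l$ then has its whole degree on earlier factors, so it is zero on $C_l$. The remaining $k_l$ moves have total degree $\delta_lk_l$ on $C_l$, so each of them restricts to $H_l$. This proves the claim.

For $l<l'$, a local equation of a divisor $W_t$ of degree $m_l$ is therefore a non-unit at every point of $H_l$ and a unit at every point of $H_{l'}$. So the $H_l$ are pairwise disjoint, and $M_{k_1}=\OO_C(-\sum k_lH_l)$.

\emph{Step 3. Stage II.} An effective Cartier divisor of length one is a regular $\kk$-point of $C$. So each $W_t$ of this stage is such a point, and it lies on exactly one $C_l$. The blocks remain disjoint intervals apart, so by Lemmas \ref{P1lem}B and \ref{blocklem}A subtracting this point lowers one entry of the $l$-th block. The energy determines the value of that entry. Hence the point lies on the scheduled conic, and the new type is the scheduled one.

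Let $D_\beta$ be the sum of the four points on $Y_\beta$. The scheme $H_{Y_\beta}$ has length two and contains a regular rational point of $Y_\beta$. If it has a second point, it is reduced there, so that point is regular too. Thus $C$ is regular along $H$, and A is proved.

\emph{Step 4. Stage III.} The first step lowers $r$ entries whose sum is that of the $r$ largest entries. So it lowers exactly the entries of the lines. By Lemma \ref{blocklem}A the divisor of this move has degree one on each $X_\alpha$, hence it is $\sum H_{X_\alpha}$. The same divisor is used throughout the move, so Lemma \ref{sweeplem} gives all the later types.

At $v=v_{\alpha\beta}$ the two possible types have energies that differ by two. So $X_\alpha$ passes the test $(Y_\beta,D_\beta)$ exactly when $(\alpha,\beta)\in\Gamma$. For each $\beta$ both outcomes occur. By Lemma \ref{testlem}, $(Y_\beta,D_\beta)$ is a marked hyperbola, and its center lies on $X_\alpha$ exactly when $(\alpha,\beta)\in\Gamma$.
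\end{proof}

\section{Universality and its consequences.}\label{sec5}

\subsection{Matroids.}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let the points of $\Gamma$ be the $s$ elements of $\mathcal M$, and let its lines be the flats of rank two. Add the least number of further lines, incident to no point, that makes $m=r+2s$ prime. Over an infinite field, $\Gamma$ has a realization exactly when $\mathcal M$ is representable. Put $P=P(\mathcal S_\Gamma)$. By Bertrand's postulate $m=O(s^2)$, $U=O(m^3)$ and $d=O(m^7)$, so $P$ is computable in polynomial time. Note that $d>2m$.

(i)$\Rightarrow$(ii). Combine Propositions \ref{realize} and \ref{exist}.

(ii)$\Rightarrow$(iii). Let $P=P_{\ell,A}$ for a complete intersection $A$. In a minimal presentation the generator degrees are at least two, and their product is $md^2$. Since $m$ and $d$ are prime, either the degrees are $(m,d,d)$ or the height is at most two.

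In the second case write $A=\kk[x,y]/(g,h)$ with $\deg g\in\{1,m,d\}$ and $\deg h\ge md>2d$. The largest part $e$ of $P$ is the least exponent with $\ell^e=0$, and $d<e<2d$ by Lemma \ref{partlem}. As $e<\deg h$, the form $g$ divides $\ell^e$, so it is a scalar times a power of $\ell$. Then $e\le\deg g\le d$, a contradiction. This also proves the last sentence of the theorem.

(iii)$\Rightarrow$(i). Let $A=R/I$. Since $\ell\ne0$ we may assume that $\ell=z$. The Hilbert function shows that $A$ has socle degree $2d+m-3$, and that in degrees less than $d$ the ideal $I$ is generated by one form $f$ of degree $m$. If $z$ divided $f$, then the number of parts of $P$ would be
\[
\dim_\kk A/zA\ge\tbinom{d+1}2>md,
\]
contrary to Lemma \ref{partlem}. So we may take $f$ monic in $y$.

The moves of Stages I and II have one step each. By Proposition \ref{converse} they have a weak solution on $C=V(f)$, so $C$ is regular along $H$ by Proposition \ref{rigid}A. Proposition \ref{converse} now applies to all of $\mathcal S_\Gamma$, and Proposition \ref{rigid}B gives a realization of $\Gamma$ over $\kk$.
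\end{proof}

\subsection{The loci of given Jordan type.}

We use Mn\"ev's theorem \cite{Mn} in the following form, due to L.~Lafforgue.

\begin{theorem}[{\cite[Th\'eor\`eme I.14]{La}, \cite[Theorem 5.3]{Ca}}]\label{mnev}
Let $\mathcal X$ be an affine scheme of finite type over $\mathbb Z$. There is a matroid $\mathcal M$ of rank three such that $\mathrm{PGL}_3$ acts freely on the scheme of its representations by points of $\PP^2$, and the quotient is isomorphic to an open subscheme $\mathcal U$ of some $\mathcal X\times\mathbb A^e$ that maps onto $\mathcal X$.
\end{theorem}

We may take $\mathcal M$ simple. Fixing four of its points as a projective frame identifies $\mathcal U$ with a scheme of representations.

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Theorem \ref{thm1} to this $\mathcal M$. Over an infinite field, each non-empty open subset of $\mathbb A^e$ has a rational point. So $\mathcal U(\kk)\to\mathcal X(\kk)$ is onto, and A follows.

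For B we first construct the morphism. Locally on $CI_P$ we can choose $f$ and the socle functional $\varphi$ to depend regularly on the algebra, with $f$ monic in $y$ in fixed coordinates. The extensions $E_i$ then form vector bundles on the family of curves.

Let $i_0$ be the beginning of the turn that belongs to Stage III. By Propositions \ref{converse} and \ref{rigid}A, every member has $E_{i_0}\cong M(-a)\oplus M^{-1}(-b)$, of type $\theta_{i_0}$. The type is constant and the base is reduced. So, by cohomology and base change, the filtrations of the bundles $\pi_*E_{i_0}$ by size of entry fit together into a filtration by subbundles. The characteristic polynomial of $y$ on the subquotient belonging to the $l$-th block of $M(-a)$ is the equation $f_l$ of $C_l$. Hence the $X_\alpha$ and $Y_\beta$ vary regularly. So does the center of $Y_\beta=V(f_l)$, which is the common zero of $\partial f_l/\partial x$ and $\partial f_l/\partial y$.

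The subsheaves at the gaps of the filtration are generated by the sections of suitable twists of $E_{i_0}$, so they do not depend on the choice of $x,y$. The local maps therefore glue, and by Proposition \ref{rigid}B the centers define a morphism $CI_P\to(\mathcal U_\kk)_{\rm red}\to(\mathcal X_\kk)_{\rm red}$.

Now fix a point of $(\mathcal X_\kk)_{\rm red}$. A suitable constant map to $\mathbb A^e$ lifts a neighborhood of it to $\mathcal U$. Adding fixed general lines gives a family of realizations of $\Gamma$. After shrinking the neighborhood, one choice of coordinates and of points $Q_\beta,Q_\beta'$ serves for the whole family in Proposition \ref{realize}.

The only choices in Proposition \ref{exist} are the maps $\psi$. Each is a section of a line bundle with vanishing first cohomology, so it extends to a smaller neighborhood and remains an isomorphism along $H$. We obtain a family of chains, hence a family of functionals $\varphi$, hence a morphism to $CI_P$. Its hyperbolas have the given centers, so it is a section.
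\end{proof}

\subsection{Dependence on the field.}

\begin{proof}[Proof of Theorem \ref{thm3}]
A. We use von Staudt's construction for addition. Choose integers $1=e_0<e_1<\cdots<e_n=p$ with $n\le2\log_2p$ and $e_{i+1}=e_i+e_i'$, where $e'_i\in\{1,e_i\}$. Let $\mathcal M$ be the matroid of the subset of $\PP^2(\mathbb F_p)$ consisting of the three coordinate points, the point $(1:-1:0)$, and the points
\[
(e_i:0:1),\quad(0:e_i:1),\quad(e_i:e'_i:1),\qquad 0\le i<n .
\]
It is representable over every field of characteristic $p$. Conversely, normalize any representation so that the coordinate points and $(1:1:1)$ keep their coordinates. Each further point is the intersection of two lines spanned by points already placed, so it keeps its coordinates too. The last addition gives $(p:0:1)=(0:0:1)$, so the characteristic is $p$. Now apply Theorem \ref{thm1}.

B. Take a prime $p$ different from the characteristic of $\kk$. Take the rank matrix of a complete intersection over $\overline{\mathbb F}_p$ that has the Jordan type $P$ of part A. This matrix determines both $P$ and the Hilbert function $T(m,d)$. By Theorem \ref{thm1} it occurs for no Gorenstein algebra over $\kk$. The numerical conditions in \cite[\S2]{AAIY} are necessary over every infinite field, so the matrix satisfies them.

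C. Representability of rank three matroids over $\mathbb R$ is complete for the existential theory of the reals \cite{KMM}. Theorem \ref{thm1} reduces it to our problem in polynomial time.

The matroid of Theorem \ref{mnev} can be constructed effectively from equations for $\mathcal X$ \cite{Ca}; the link with Hilbert's tenth problem is due to B.~Sturmfels \cite{Stu}. So by Theorem \ref{thm2}A, an algorithm recognizing CIJT partitions over $\mathbb Q$ would decide whether polynomial equations have rational solutions. Conversely, a given partition allows only finitely many sequences of generator degrees. For each of them, the pairs $(A,\ell)$ with that Jordan type form an explicit constructible set over $\mathbb Q$. Whether that set has a rational point reduces to Hilbert's tenth problem over $\mathbb Q$.
\end{proof}

\begin{remark}
The linear forms constructed here are special. Our results leave open whether a \emph{generic} linear form on a height three complete intersection in characteristic zero is always strong Lefschetz. They also need the least generator degree $m$ to grow with the matroid, which suggests the following question.

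\vskip0.2cm\noindent
{\bf Problem.} Is there a fixed $m$ for which the Jordan types of complete intersections with degrees $(m,d,d')$ already encode all systems of polynomial equations, in the sense of Theorem \ref{thm2}A?
\end{remark}

\end{document}
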